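# The sample complexity of approximating the mixing time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, how well the total-variation mixing time of an unknown $n$-state Markov chain can be approximated from one trajectory. Let $H$ be the maximal hitting time plus the mixing time. With $LH$ steps, where $\log^5 n\le L\le n$, the optimal approximation ratio is $\Theta(\log n/\log L)$. For a large fixed ratio $R$, the required length is $Hn^{\Theta(1/R)}$. The previous bounds for a constant ratio were nearly linear and quadratic in $n$, even for symmetric chains. Our lower bound confirms the belief that the mixing time is harder to estimate than the relaxation time. Our upper bound also answers, for all ergodic chains, a question of Bhattacharya and Valiant on query complexity.

## 1. The problem and the results

Let $P$ be an unknown ergodic (irreducible and aperiodic) transition matrix on a known set $V$ of $n\ge2$ states. Let $\pi$ be its stationary law and $\pi_*=\min_x\pi(x)$. Write $\|\mu-\nu\|=\frac12\sum_y|\mu(y)-\nu(y)|$, and let $\tau_y$ be the hitting time of $y$. Logarithms are natural. Define

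$$d(t)=\max_x\|P^t(x,\cdot)-\pi\|,\qquad t_{\rm mix}=\min\{t:d(t)\le 1/4\},$$

$$t_{\rm hit}=\max_{x,y}\mathbb E_x\tau_y,\qquad t_{\rm cov}=\max_x\mathbb E_x\max_y\tau_y,\qquad H=t_{\rm hit}+t_{\rm mix}.$$

A number $A$ is an **$R$-estimate** if $A\le t_{\rm mix}\le RA$. How long a trajectory is needed to produce one?

### Previous results

**Spectral methods.** Hsu, Kontorovich, Levin, Peres and Szepesvári [1] estimate the absolute spectral gap $\gamma$ of a reversible chain from $\tilde O(1/(\gamma\pi_*))$ steps. Wolfer and Kontorovich [2] extend this to all ergodic chains, using the pseudo-spectral gap $\gamma_{\rm ps}$. These methods give only the ratio $R=O(\log(1/\pi_*))$, and $\log(1/\pi_*)\ge\log n$.

**Constant ratio.** Wolfer [3] obtains a constant ratio. His bound depends on the instance, and its worst case is $\tilde O(n\,t_{\rm mix}/\pi_*)$. This is at least quadratic in $n$.

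**Lower bounds.** The bound of [1] is $\Omega(n\log n/\gamma+1/\pi_*)$. A gap of almost a factor $n$ therefore remained, even for uniform $\pi$. Wolfer [3, §1.3], citing Combes and Touati [4], records the belief that estimating $t_{\rm mix}$ within a constant factor is harder than estimating the relaxation time $1/\gamma$.

Judd and Esposito [5] recently proved nearly quadratic lower bounds for a different task: locating the *average* mixing time within a narrow band of thresholds. In the family giving those bounds, all mixing times lie within a factor $8$ of one another.

**Oracle access.** A next-state oracle returns a sample of $P(x,\cdot)$ for any chosen $x$. For ratio $O(\log n)$, Batu et al. [6] use $\tilde O(n^{5/3}t_{\rm mix})$ queries. Bhattacharya and Valiant [7] use $\tilde O(n^{3/2}t_{\rm mix})$ and ask whether this is optimal, noting the trivial lower bound $\Omega(n\,t_{\rm mix})$. The results of [1, 2] answer this when $\pi$ is nearly uniform.

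### New results

**Theorem 1 (upper bound).** Let $k\ge1$ be an integer, let $\delta\in(0,1)$, and put

$$m=\big\lceil 10^4\max\{n^{6/k},\ 4k\log(20n/\delta)\}\big\rceil .$$

There is a procedure, depending only on $n,k,\delta$, with the following property. For every ergodic $P$ and every initial state, with probability at least $1-\delta$ it stops within

$$48\,km\,(t_{\rm cov}+t_{\rm mix})$$

steps and returns a $12k$-estimate. With a next-state oracle, the same guarantee holds with at most $12\,kmn\,t_{\rm mix}$ queries.

Matthews' bound [8, Ch. 11] gives $t_{\rm cov}\le(1+\log n)t_{\rm hit}$. Also $H=O(1/(\gamma_{\rm ps}\pi_*))=O(t_{\rm mix}/\pi_*)$, as shown in Section 2. For fixed $\delta$, Theorem 1 therefore gives:

* For every fixed $\eta\in(0,1)$, ratio $O(1/\eta)$ from $O_\eta(n^\eta H)$ steps.
* With $k=\lceil3\log n/\log\log n\rceil$, ratio $O(\log n/\log\log n)$ from $O(H\log^4n)$ steps.
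* The same ratio from $O(n\,t_{\rm mix}\log^3n)$ oracle queries, with no dependence on $\pi$. This answers the question of [7] up to logarithmic factors.

For the lower bound, let $\mathcal C(n,s)$ be the class of symmetric, positive definite transition matrices with spectral gap in $[1/(2s),2/s]$. These chains are ergodic and reversible, and have uniform $\pi$.

**Theorem 2 (lower bound).** Fix $\varepsilon\in(0,1)$ and let $n\ge n_0(\varepsilon)$. Let $r,s$ be integers with

$$s\ge20,\qquad 1\le r\le\frac{\varepsilon\log n}{100\log\log n}.$$

No estimator based on a stationary trajectory of at most $s\,n^{1+(1-\varepsilon)/r}$ steps returns a $\frac23(r+1)$-estimate with probability at least $2/3$ for every $P\in\mathcal C(n,s)$.

Taking $\varepsilon=1/4$ and $r=\lfloor3R/2\rfloor$ shows that every fixed ratio $R$ requires more than $s\,n^{1+1/(2R)}$ steps. On the same class, $\tilde O(ns)$ steps estimate the relaxation time to any fixed relative accuracy [1].

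Let $R^*(n,L)$ be the infimum of the ratios $R$ for which there are estimators, one for each length $T$, that return an $R$-estimate with probability at least $2/3$ whenever $T\ge L\,H(P)$, for every initial law.

**Corollary 3 (the trade-off).** For all sufficiently large $n$ and all $L$ with $\log^5n\le L\le n$,

$$\frac1{60}\,\frac{\log n}{\log L}\ \le\ R^*(n,L)\ \le\ 192\,\frac{\log n}{\log L}.$$

Finally, $H$ is the right unit of time for each individual chain.

**Proposition 4.** Suppose a sequential procedure returns an $R$-estimate with probability at least $9/10$ for every ergodic chain on $V$ and every initial state. Then every ergodic $P$ with $H\ge100R$ has an initial state from which the procedure reads more than $H/(100R)$ steps with probability at least $1/5$.

We do not determine the leading constant in Corollary 3. Our constants are large, so Theorem 1 does not supersede [3] at small fixed ratios. Theorem 2 concerns trajectories, not oracle access.

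### Method

A related approach appears in the analysis of block Markov chains by Sanders, Proutière and Yun [9]. Their trajectories are far too short to estimate any row of $P$. They nevertheless show that, after the trajectory is split into pieces with known conditional laws, the sparse empirical matrix can be replaced *as an operator* by its conditional mean. Their lower bound changes the measure of the whole path by perturbing a single state.

The replacement in [9] is in spectral norm, which would cost us a logarithmic factor in the ratio. We prove a total-variation counterpart for arbitrary chains (Lemma 6): in a product of sufficiently many independent sparse empirical matrices, a typical factor can be replaced by its mean. Proposition 4 uses the single-state perturbation of [9]. Theorem 2 combines a change of path measure with moment matching.

## 2. Standard facts

The Dobrushin coefficient of a stochastic matrix $K$ is

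$$\kappa(K)=\max_{x,x'}\|K(x,\cdot)-K(x',\cdot)\|\le1 .$$

It satisfies (see [8, Ch. 4])

$$\kappa(KK')\le\kappa(K)\kappa(K'),\qquad d(t)\le\kappa(P^t)\le2d(t).\tag{1}$$

Let $\Pi$ be the matrix with all rows equal to $\pi$, and let $\mathcal Z=\sum_{t\ge0}(P^t-\Pi)$. The fundamental matrix identity is

$$\mathbb E_x\tau_y=\frac{\mathcal Z(y,y)-\mathcal Z(x,y)}{\pi(y)}.$$

Write $\|\cdot\|_{\rm op}$ for the operator norm on $L^2(\pi)$. Cauchy–Schwarz gives $|\mathcal Z(x,y)|/\pi(y)\le\|\mathcal Z\|_{\rm op}/\pi_*$, so

$$t_{\rm hit}\le2\|\mathcal Z\|_{\rm op}/\pi_*.\tag{2}$$

By definition, $\gamma_{\rm ps}=\max_{j\ge1}(1-\|P^j-\Pi\|_{\rm op}^2)/j$. For the maximizing $j$,

$$\|\mathcal Z\|_{\rm op}\le \frac{j}{1-\|P^j-\Pi\|_{\rm op}}\le\frac2{\gamma_{\rm ps}}.$$

Paulin's inequalities, as stated in [2], are $1/(2\gamma_{\rm ps})\le t_{\rm mix}\le\gamma_{\rm ps}^{-1}\log(4e/\pi_*)$. With (2), they give the bounds on $H$ quoted in Section 1.

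On $\mathcal C(n,s)$ we have $\|\mathcal Z\|_{\rm op}\le2s$ and $t_{\rm mix}=O(s\log n)$. Hence, for large $n$,

$$H\le5ns\quad\text{on }\mathcal C(n,s).\tag{3}$$

## 3. Replacing an empirical matrix by its mean

The first lemma adapts the truncation argument behind the soft-covering lemma of Wyner and of Han and Verdú [10]. We write $\mathrm{KL}$ for relative entropy.

**Lemma 5.** Let $p_1,\dots,p_m$ be i.i.d. random probability vectors on $V$, with mean $\nu$ and average $\bar p$. If $0<\varepsilon\le1/3$ and $\varepsilon^2m>1$, then

$$\mathbb E\|\bar p-\nu\|\le\varepsilon+\frac{\mathbb E\,\mathrm{KL}(p_1\,\|\,\bar p)}{\log(\varepsilon^2m)}.$$

*Proof.* Coordinates with $\nu(y)=0$ vanish almost surely. Fix any other $y$, and put

$$Z_j=\frac{p_j(y)}{\nu(y)},\qquad\bar Z=\frac1m\sum_jZ_j,\qquad B=4\varepsilon^2m,\qquad\beta_y=\mathbb E[Z_1\mathbf 1_{Z_1>B}].$$

The variables $Z_j\mathbf 1_{Z_j\le B}$ have mean $1-\beta_y$ and second moment at most $B$. Let $\bar Z'\le\bar Z$ be their average. Then

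$$\mathbb E(1-\bar Z)_+\le\beta_y+\mathbb E(\mathbb E\bar Z'-\bar Z')_+\le\beta_y+\tfrac12\sqrt{B/m}=\beta_y+\varepsilon .$$

Multiplying by $\nu(y)$ and summing gives

$$\mathbb E\|\bar p-\nu\|\le\varepsilon+\sum_y\nu(y)\beta_y.\tag{4}$$

Let $\psi(z,w)=z\log(z/w)-z+w$, with $\psi(0,w)=w$. This function is nonnegative and convex in $w$. Put $W=\mathbb E[\bar Z\mid Z_1]=(Z_1+m-1)/m$. On the event $Z_1>B$,

$$\frac W{Z_1}\le\frac1m+\frac1B=\frac{1+4\varepsilon^2}{4\varepsilon^2m}\le\frac1{e\,\varepsilon^2m},$$

because $13/36<1/e$. On that event, therefore, $\psi(Z_1,W)\ge Z_1\log(\varepsilon^2m)$. Conditional Jensen gives

$$\mathbb E\psi(Z_1,\bar Z)\ge\mathbb E\psi(Z_1,W)\ge\beta_y\log(\varepsilon^2m).$$

Multiply by $\nu(y)$ and sum over $y$. Since $p_1$ and $\bar p$ both have total mass one, the left side becomes $\mathbb E\,\mathrm{KL}(p_1\|\bar p)$. Now apply (4). ∎

A **random map for $K$** is a random function $F:V\to V$ such that $F(x)$ has law $K(x,\cdot)$ for each $x$. Its values at different states may be arbitrarily dependent. We identify $F$ with its $0$–$1$ stochastic matrix, so that $\mathbb EF=K$.

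Given i.i.d. random maps $F_{ij}$ for $K$, with $1\le i\le k$ and $1\le j\le m$, define

$$K_i=\frac1m\sum_{j=1}^mF_{ij},\qquad M=K_1K_2\cdots K_k.\tag{5}$$

Let $M^{(i)}$ be the same product with $K_i$ replaced by $K$.

**Lemma 6 (replacement).** If $0<\varepsilon\le1/3$ and $\varepsilon^2m>1$, then for every $x\in V$,

$$\frac1k\sum_{i=1}^k\mathbb E\|M(x,\cdot)-M^{(i)}(x,\cdot)\|\le\varepsilon+\frac{\log n}{k\log(\varepsilon^2m)}.$$

The proof uses the fact that one state cannot remember many independent choices. This principle is familiar from space-bounded derandomization [11].

*Proof.* Let $\mu_{ij}$ be row $x$ of $K_1\cdots K_{i-1}F_{ij}K_{i+1}\cdots K_k$. For each $i$, the average of $\mu_{i1},\dots,\mu_{im}$ is $\mu=M(x,\cdot)$. Put

$$I_i=\frac1m\sum_j\mathrm{KL}(\mu_{ij}\|\mu).$$

First fix all the maps. Choose independent uniform indices $J_1,\dots,J_k\in\{1,\dots,m\}$. Let $Y$ be obtained from $x$ by applying $F_{1J_1},\dots,F_{kJ_k}$ in order. Then $Y$ has law $\mu$, and given $J_i=j$ it has law $\mu_{ij}$. So $I_i$ is the mutual information $I(J_i;Y)$. By independence of the indices and the chain rule,

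$$\sum_iI_i\le\sum_iI(J_i;Y\mid J_1,\dots,J_{i-1})=I(J_1,\dots,J_k;Y)\le\log n.\tag{6}$$

This holds for every realization of the maps.

Now fix $i$ and condition only on the maps $F_{i'j}$ with $i'\ne i$. The vectors $\mu_{i1},\dots,\mu_{im}$ are then i.i.d. with mean $M^{(i)}(x,\cdot)$. Lemma 5 and exchangeability give

$$\mathbb E\|M(x,\cdot)-M^{(i)}(x,\cdot)\|\le\varepsilon+\frac{\mathbb EI_i}{\log(\varepsilon^2m)}.$$

Average over $i$ and use (6). ∎

Up to small errors, the observable quantity $\kappa(M)$ therefore lies between $\kappa(K^k)$ and $\kappa(K)$.

**Lemma 7.** Let $m\ge10^4n^{6/k}$ and $p=\exp(-m/(20000k))$.

(a) If $\kappa(K)\le1/8$, then $\mathbb P(\kappa(M)>0.49)\le n^2p$.

(b) If $\kappa(K^k)\ge1/2$, then $\mathbb P(\kappa(M)\le0.49)\le\min\{p,\ 2(1-\kappa(K^k))\}$.

*Proof.* Put $\rho_{xx'}=\|M(x,\cdot)-M(x',\cdot)\|$. Changing one of the $km$ maps changes each row of $M$ by at most $1/m$ in total variation. It thus changes $\rho_{xx'}$ by at most $2/m$. By McDiarmid's bounded differences inequality, each of the events

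$$\rho_{xx'}\ge\mathbb E\rho_{xx'}+0.01,\qquad\rho_{xx'}\le\mathbb E\rho_{xx'}-0.01$$

has probability at most $\exp(-2\cdot10^{-4}/(4k/m))=p$.

(a) By (1), $\kappa(M^{(i)})\le\kappa(K)$ for every $i$. Apply the triangle inequality through rows $x$ and $x'$ of $M^{(i)}$, and average over $i$. Lemma 6 with $\varepsilon=0.01$ gives

$$\mathbb E\rho_{xx'}\le\tfrac18+2\big(0.01+\tfrac16\big)<0.48 .$$

Take a union bound over pairs.

(b) Independence gives $\mathbb EM=K^k$. For a pair $x,x'$ attaining $\kappa(K^k)$, Jensen's inequality gives $\mathbb E\rho_{xx'}\ge\kappa(K^k)\ge1/2$. Concentration yields the bound $p$. Markov's inequality for $1-\rho_{xx'}\ge0$ yields the other bound. ∎

## 4. Proof of Theorem 1

**Random maps from one trajectory.** Let $o=X_0$ and fix a lag $t\ge1$. Set $\sigma_0=0$, and for $j\ge1$ define

$$\tau_j(x)=\min\{u\ge\sigma_{j-1}:X_u=x\},\qquad F_j(x)=X_{\tau_j(x)+t},$$

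$$\sigma_j=\min\{u\ge t+\max_x\tau_j(x):X_u=o\}.$$

Thus block $j$ visits every state, runs for $t$ more steps, and then continues until it is at $o$.

The $\sigma_j$ are almost surely finite stopping times, and $F_j$ is a function of block $j$. By the strong Markov property at the times $\sigma_j$, the maps $F_j$ are i.i.d. By the same property at $\tau_j(x)$, the value $F_j(x)$ has law $P^t(x,\cdot)$. Let $M_t$ be the product (5) formed from the first $km$ of these maps.

**The procedure.** For $t=1,2,4,\dots$, compute $M_t$, each time parsing the same trajectory from time $0$ and extending it as needed. At the first $t$ with $\kappa(M_t)\le0.49$, stop and output $t/6$.

The matrices for different lags are dependent. We only take union bounds over lags, so this does not matter. Our choice of $m$ gives $p\le(\delta/(20n))^2$.

**It does not stop too late.** Let $t^*$ be the least power of two with $t^*\ge3t_{\rm mix}$, so $t^*<6t_{\rm mix}$. By (1),

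$$\kappa(P^{t^*})\le\kappa(P^{t_{\rm mix}})^3\le1/8.$$

By Lemma 7(a), the procedure stops at a lag at most $t^*$, except with probability $n^2p$.

**It does not stop too early.** Suppose $2kt<t_{\rm mix}$. Let $q$ be the largest integer with $qkt<t_{\rm mix}$. Then $q\ge2$ and $q\ge t_{\rm mix}/(2kt)$. By (1),

$$\kappa(P^{kt})^q\ge d(qkt)>1/4 .$$

Hence $\kappa(P^{kt})>1/2$ and $1-\kappa(P^{kt})\le(\log4)/q$. Lemma 7(b) gives

$$\mathbb P(\kappa(M_t)\le0.49)\le\min\Big\{p,\frac{6kt}{t_{\rm mix}}\Big\}\le\sqrt{\frac{6p\,kt}{t_{\rm mix}}}.$$

The sum of these bounds over powers of two with $2kt<t_{\rm mix}$ is at most $\sqrt{3p}/(1-2^{-1/2})<6\sqrt p$.

Outside these two failure events, the final lag satisfies $t/6\le t_{\rm mix}\le2kt$. The output is then a $12k$-estimate.

**Trajectory length.** Put $u=\lfloor2t_{\rm cov}\rfloor$. By Markov's inequality, a run of $u$ steps from any state visits all states with probability at least $1/2$.

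Cut the trajectory into windows of $2u+t^*$ steps. Call a window *good* if its first $u$ steps and its last $u$ steps each visit all states, endpoints included. Given the past, each window is good with probability at least $1/4$. By the Chernoff bound, the first $8km$ windows include at least $km$ good ones, except with probability $e^{-km/4}\le p$.

For every lag $t\le t^*$, a block that has begun by the start of a good window ends by the end of that window. So all the matrices $M_t$ with $t\le t^*$ are determined by time

$$8km(4t_{\rm cov}+6t_{\rm mix})\le48km(t_{\rm cov}+t_{\rm mix}).$$

The total failure probability is at most $(n^2+1)p+6\sqrt p\le\delta$.

**Oracle access.** Running $t$ steps from every state produces a random map for $P^t$ with $nt$ queries. Use the same procedure with these maps. All lags up to $t^*$ together cost at most $2kmn\,t^*\le12kmn\,t_{\rm mix}$ queries. ∎

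## 5. Proof of Theorem 2

We construct two priors on continuous-time random walks. Under the first, one jump nearly mixes the walk. Under the second, $r$ jumps reach only $o(n)$ states. The edge weights have matching moments, which makes the trajectories indistinguishable. Moment matching with a size-biasing step is a standard device for independent samples; see Wu and Yang [12].

Put

$$a=n^{1/r},\qquad h=\lceil8r/\varepsilon\rceil,\qquad\ell=2h,\qquad D=a^{1-\varepsilon/4},$$

$$b=2\ell^{10}/D,\qquad S=na^{1-\varepsilon},\qquad\Lambda=36a^{1-\varepsilon}\log n .$$

Throughout, $n$ is large in terms of $\varepsilon$, and all $o(1)$ terms are uniform in $r$ and $s$.

The hypothesis on $r$ gives $a^{\varepsilon/4}\ge\log^{25}n$ and $\ell\le\log n$. It follows that $\log^{75}n\le D\le n$, that $b\le(\log n)^{-10}$, and that $bD\ge1$. Moreover,

$$b\Lambda\le b^2D\Lambda=144\,\ell^{20}a^{-3\varepsilon/4}\log n\le a^{-\varepsilon/2},\qquad\text{so}\qquad(b^2D\Lambda)^h\le n^{-4}.\tag{7}$$

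### Step 1. Matching moments

**Lemma 8.** There are finitely supported random variables $Z_0\in[0,\ell^{10}]$ and $Z_1\in[1,\ell^{10}]$ with $\mathbb P(Z_0=0)\ge0.991$ and $\mathbb EZ_0^j=\mathbb EZ_1^j$ for $0\le j\le\ell-1$.

*Proof.* For $1\le j\le\ell$, let

$$c_j=\prod_{1\le i\le\ell,\ i\ne j}\frac{i^{10}}{i^{10}-j^{10}}.$$

Lagrange interpolation gives $f(0)=\sum_jc_jf(j^{10})$ for every polynomial $f$ of degree at most $\ell-1$.

For $i>j$, the $i$th factor of $|c_j|$ is at most $i^2/(i^2-j^2)$. For $i<j$, it is at most $(i/j)^8\,i^2/(j^2-i^2)$, because $z^{10}-1\ge z^8(z^2-1)$ for $z\ge1$. Keeping the extra factor $(i/j)^8$ only for $i=1$, we get for $j\ge2$

$$|c_j|\le j^{-8}\prod_{i\ne j}\frac{i^2}{|i^2-j^2|}=j^{-8}\,\frac{2(\ell!)^2}{(\ell-j)!\,(\ell+j)!}\le2j^{-8}.$$

Since $c_1>0$, the negative parts satisfy $\sum_jc_j^-\le2\sum_{j\ge2}j^{-8}<0.009$. The two measures

$$\delta_0+\sum_jc_j^-\,\delta_{j^{10}}\qquad\text{and}\qquad\sum_jc_j^+\,\delta_{j^{10}}$$

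have the same moments of orders $0,\dots,\ell-1$. Their common mass is less than $1.009$. Normalize them. ∎

### Step 2. The priors

For $i\in\{0,1\}$, let $U_i=1/n+Z_i/D$, which lies in $[1/n,b]$. Define a random weight $w$ by

$$\mathbb P_i(w=u)=\frac{\mathbb P(U_i=u)}{nu}\qquad(u>0),$$

and put the remaining mass at $0$. This is possible because $nU_i\ge1$.

For $j\ge1$ we have $\mathbb E_iw^j=\mathbb EU_i^{j-1}/n$. So the two laws of $w$ have equal moments up to order $\ell$. Under both, $\mathbb Ew=1/n$ and $\mathbb Ew^2\le b/n$. Using $U_1\ge1/D$, we also have

$$\mathbb P_0(w=1/n)\ge0.991,\qquad\mathbb P_1(w>0)\le D/n,\qquad\mathbb E_1w^j\ge D^{-j}/n\quad(j\ge0).\tag{8}$$

Under prior $i$, give each unordered pair $xy$ of distinct states an independent weight $w_{xy}$ with law $\mathbb P_i$. Define

$$\Delta=\sum_{xy}w_{xy}(\mathbf e_x-\mathbf e_y)(\mathbf e_x-\mathbf e_y)^{\mathsf T},\qquad P=\exp(-\Delta/s).$$

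Then $P$ is the transition matrix of the continuous-time walk with jump rates $w_{xy}$, sampled at multiples of $1/s$. The uniform law $\pi$ is stationary, and $\mathbb E\Delta=I-\Pi$.

We use the matrix Bernstein inequality [13]. If $Y_j$ are independent centered symmetric $n\times n$ matrices with $\|Y_j\|_{\rm op}\le B$ and $\|\sum_j\mathbb EY_j^2\|_{\rm op}\le v$, then

$$\mathbb P\Big(\Big\|\sum_jY_j\Big\|_{\rm op}\ge\eta\Big)\le2n\exp\Big(-\frac{\eta^2}{2v+2B\eta/3}\Big).$$

For the centered summands of $\Delta$ we may take $B=v=2b$, because the unweighted summands have norm $2$ and add up to $n(I-\Pi)$. Set $\eta=(\log n)^{-2}$. Under either prior, with probability $1-o(1)$,

$$\|\Delta-(I-\Pi)\|_{\rm op}\le\eta.\tag{9}$$

On this event, the eigenvalues of $\Delta$ on the orthogonal complement of the constants lie in $[1-\eta,1+\eta]$. Hence $P\in\mathcal C(n,s)$. Also, each total jump rate $q_x=\Delta(x,x)$ lies in $[1-2\eta,1+\eta]$.

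### Step 3. The mixing times differ

*Prior 0.* By (8) and the Chernoff bound, with probability $1-o(1)$ every state has at least $0.99n$ incident weights equal to $1/n$. If (9) also holds, the destination of the first jump from any state has law within $0.01+\eta$ of $\pi$. This destination is independent of the jump time, and further evolution cannot increase the distance to $\pi$. Therefore

$$\|e^{-t\Delta}(x,\cdot)-\pi\|\le e^{-(1-2\eta)t}+0.01+\eta .$$

At $t=1.45$ this is less than $1/4$, since $e^{-1.45}<0.235$. So with probability $1-o(1)$,

$$t_{\rm mix}(P)\le\lceil1.45s\rceil\le3s/2.\tag{10}$$

*Prior 1.* By (8) and the Chernoff bound, with probability $1-o(1)$ every state has at most $2D$ positive incident weights. The number of states reachable from a given state in at most $r$ jumps is then at most

$$2(2D)^r=2n(2a^{-\varepsilon/4})^r=o(n).$$

On (9), the number of jumps by time $r+1$ is stochastically dominated by a Poisson variable of mean $(1+\eta)(r+1)$.

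For every integer $j\ge2$ we have $\mathbb P(\mathrm{Poi}(j)\le j-1)\ge0.26$. For $j=2$ the probability is $3e^{-2}$. For $j\ge3$ it is at least $1/2-(2\pi j)^{-1/2}$, by Stirling's bound and the fact that $j$ is a median.

So the walk makes at most $r$ jumps by time $r+1$ with probability at least $0.26-\eta(r+1)=0.26-o(1)$. Its distance from $\pi$ at that time exceeds $1/4$. Thus, with probability $1-o(1)$,

$$t_{\rm mix}(P)>(r+1)s.\tag{11}$$

### Step 4. The trajectories are indistinguishable

Reveal the entire continuous-time path on $[0,S]$, started from $\pi$. It determines the discrete trajectory in the theorem, because $sS=s\,n^{1+(1-\varepsilon)/r}$. Let $Q_i$ be the law of this path, averaged over prior $i$. We show that $\|Q_0-Q_1\|=o(1)$.

Let $O_x$ be the time spent at $x$, and put $\lambda_{xy}=O_x+O_y$. Let $N_{xy}$ count the jumps between $x$ and $y$ in either direction. Use counting measure on state sequences and Lebesgue measure on jump times. Given the weights, the path has density

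$$\frac1n\prod_{xy}w_{xy}^{N_{xy}}e^{-w_{xy}\lambda_{xy}},\tag{12}$$

with $0^0=1$. Since the weights are independent, $Q_i$ has density

$$f_i=\frac1n\prod_{xy}g_i(N_{xy},\lambda_{xy}),\qquad g_i(N,\lambda)=\mathbb E_i[w^Ne^{-\lambda w}].$$

Let $G$ be the set of paths with $N_{xy}\le h$ and $\lambda_{xy}\le\Lambda$ for all pairs.

*The densities are close on $G$.* Suppose $N\le h$ and $\lambda\le\Lambda$. Expand $e^{-\lambda w}$ to degree $h-1$, with remainder at most $(b\Lambda)^h$ in absolute value. The polynomial parts of $g_0$ and $g_1$ agree, since $N+h-1\le\ell$. Hence

$$|g_0-g_1|\le2b^N(b\Lambda)^h.$$

By (8) and $b\Lambda\le1$, we have $g_1\ge e^{-1}D^{-N}/n$. Using $bD\ge1$ and (7),

$$|g_0/g_1-1|\le2en(bD)^N(b\Lambda)^h\le2en(b^2D\Lambda)^h\le2en^{-3}.$$

There are fewer than $n^2/2$ pairs, so $f_0\ge(1-e/n)f_1$ on $G$. It follows that

$$\|Q_0-Q_1\|=\int(f_1-f_0)_+\le e/n+Q_1(G^c).\tag{13}$$

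*The set $G$ is likely.* Fix weights satisfying (9). For all $x,y$,

$$\mathbb E_yO_x\le\int_0^S\big(1/n+e^{-(1-\eta)t}\big)\,dt\le3a^{1-\varepsilon}.$$

So from any initial state, $O_x\ge6a^{1-\varepsilon}$ has probability at most $1/2$. Apply the strong Markov property each time the occupation time of $x$ gains another $6a^{1-\varepsilon}$. This gives

$$\mathbb P(O_x\ge6ja^{1-\varepsilon})\le2^{-j}.$$

Take $j=\lfloor3\log n\rfloor$, so that $2^{-j}\le2n^{-2}$. By a union bound over states, all $\lambda_{xy}$ are at most $\Lambda$, except with probability $2/n$.

Next let $\theta=1/(b\Lambda)\ge1$. By (12), the likelihood ratio for multiplying the single rate $w_{xy}$ by $\theta$ is

$$\theta^{N_{xy}}e^{-(\theta-1)w_{xy}\lambda_{xy}}.$$

It has mean one. On the event $\{N_{xy}>h,\ \lambda_{xy}\le\Lambda\}$ it is at least $\theta^h/e$. By (7), this event has probability at most $en^{-4}$.

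A union bound over pairs, together with the failure probability of (9), gives $Q_1(G^c)=o(1)$. By (13), $\|Q_0-Q_1\|=o(1)$.

### Step 5. Conclusion

A $\frac23(r+1)$-estimate $A$ satisfies $A\le3s/2$ when (10) holds, and $A>3s/2$ when (11) holds. An estimator as in the theorem, randomized or not, would therefore have

$$Q_0(A\le3s/2)\ge2/3-o(1),\qquad Q_1(A\le3s/2)\le1/3+o(1).$$

This contradicts Step 4. ∎

## 6. The remaining proofs

**Proof of Corollary 3.** For the upper bound, apply Theorem 1 with $\delta=1/3$ and $k=\lceil15\log n/\log L\rceil$. For large $n$,

$$k\le16\frac{\log n}{\log L}\le\log n,\qquad n^{6/k}\le L^{2/5},\qquad\log^2n\le L^{2/5}.$$

Hence $m=O(L^{2/5})$. By Matthews' bound, the length in Theorem 1 is at most

$$48km(1+\log n)H=O(L^{4/5})H\le LH.$$

Run the procedure on the available trajectory, and output $1$ if the data run out. The ratio is $12k\le192\log n/\log L$.

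For the lower bound, let $r=\lfloor\log n/(40\log L)\rfloor$. If $r=0$, the claim follows from $R^*\ge1$. Otherwise take $\varepsilon=1/2$, $s=20$ and $T=\lceil5nsL\rceil$.

Since $L\ge\log^5n$, this $r$ is allowed in Theorem 2. By (3), $T\ge LH$ on $\mathcal C(n,s)$. Also $T\le s\,n^{1+1/(2r)}$, since $n^{1/(2r)}\ge L^{20}\ge6L$. Theorem 2 gives

$$R^*(n,L)\ge\tfrac23(r+1)\ge\frac{\log n}{60\log L}.\qquad∎$$

**Proof of Proposition 4.** Let $u=\lfloor H/(100R)\rfloor\ge1$. We compare $P$ with a fast chain and a slow chain.

The fast chain is $P_f=(1-\eta)P+\eta\Pi$, with $\eta=1/(10u)$. Its distance from stationarity at time $t$ is at most $(1-\eta)^t$, so $t_{\rm mix}(P_f)\le14u$. From any initial state, the laws of the first $u$ steps under $P$ and $P_f$ are within $1/10$ in total variation.

If $t_{\rm mix}(P)\ge H/3$, let the slow chain $P_s$ be $P$ itself, and let $x$ be any state.

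Otherwise $t_{\rm hit}>2H/3$. Put $v=\lfloor H/3\rfloor\ge u$, and choose $y$ with $\max_x\mathbb E_x\tau_y=t_{\rm hit}$. Some $x$ has $\mathbb P_x(\tau_y>v)>1/2$, since otherwise the Markov property would give $t_{\rm hit}\le2v$. Form $P_s$ by replacing row $y$ of $P$ with $(1-\zeta)\delta_y+\zeta P(y,\cdot)$. For small $\zeta>0$, this chain is ergodic and gives $y$ stationary mass at least $3/4$. But $P_s^v(x,y)<1/2$, so $t_{\rm mix}(P_s)\ge v+1$.

In both cases $t_{\rm mix}(P_s)\ge H/3>14Ru$. Moreover, the first $u$ steps from $x$ under $P$ and $P_s$ can be coupled to agree with probability at least $1/2$.

An output above $14u$ is wrong for $P_f$, and an output at most $14u$ is wrong for $P_s$. So under $P$, started from $x$, the probability of stopping within $u$ steps is at most

$$\big(\tfrac1{10}+\tfrac1{10}\big)+\big(\tfrac1{10}+\tfrac12\big)=\tfrac45.\qquad∎$$

## References

1. D. Hsu, A. Kontorovich, D. A. Levin, Y. Peres, C. Szepesvári. *Mixing time estimation in reversible Markov chains from a single sample path.* arXiv:1708.07367. Journal version, with G. Wolfer, Ann. Appl. Probab. 29 (2019).
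2. G. Wolfer, A. Kontorovich. *Improved estimation of relaxation time in non-reversible Markov chains.* arXiv:2209.00175.
3. G. Wolfer. *Empirical and instance-dependent estimation of Markov chain and mixing time.* arXiv:1912.06845.
4. R. Combes, M. Touati. *Computationally efficient estimation of the spectral gap of a Markov chain.* arXiv:1806.06047.
5. N. A. Judd, A. R. Esposito. *On the impossibility of estimating the average mixing time.* arXiv:2610.10860.
6. T. Batu, L. Fortnow, R. Rubinfeld, W. D. Smith, P. White. *Testing closeness of discrete distributions.* arXiv:1009.5397.
7. B. B. Bhattacharya, G. Valiant. *Testing closeness with unequal sized samples.* arXiv:1504.04599.
8. D. A. Levin, Y. Peres. *Markov Chains and Mixing Times*, 2nd ed. AMS, 2017.
9. J. Sanders, A. Proutière, S.-Y. Yun. *Clustering in block Markov chains.* arXiv:1712.09232.
10. A. D. Wyner. *The common information of two dependent random variables.* IEEE Trans. Inform. Theory 21 (1975). T. S. Han, S. Verdú. *Approximation theory of output statistics.* IEEE Trans. Inform. Theory 39 (1993).
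11. N. Nisan, D. Zuckerman. *Randomness is linear in space.* J. Comput. System Sci. 52 (1996).
12. Y. Wu, P. Yang. *Minimax rates of entropy estimation on large alphabets via best polynomial approximation.* IEEE Trans. Inform. Theory 62 (2016).
13. J. A. Tropp. *User-friendly tail bounds for sums of random matrices.* Found. Comput. Math. 12 (2012), Theorem 1.4.
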